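\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gb}{\mathsf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}

\title{Activated dynamics of critical fluctuations in the hierarchical random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the Glauber dynamics of the random field Ising model on a hierarchical lattice, exactly at its critical temperature. Blocks are grouped $b$ at a time, and two spins interact with strength of order $V^{-1-s}$, where $V$ is the volume of the smallest block containing both. For every $s$ in the non mean field range $\frac13<s<\frac12$ and every large fixed $b$, we prove the activated scaling predicted by Villain and Fisher. Although the magnetization vanishes at the critical point, the relaxation time of $N$ spins almost surely exceeds $\exp(N^s)$ for large $N$. Its logarithm agrees, up to powers of $\log N$, with the static energy scale of the critical fluctuations, so the barrier exponent equals the temperature exponent. In the infinite volume limit the magnetization decays no faster than a power of $\log t$.
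\end{abstract}

\tableofcontents

\section{Introduction}

Close to a continuous phase transition a spin system relaxes slowly. For mean field models this is well understood: the fluctuations of the order parameter become large and non-Gaussian, and they evolve on a time scale which is a power of the number $N$ of particles \cite{Daw83,CoEi88}. Collet and Dai Pra \cite{CDP12} asked how quenched disorder modifies this picture. For the Curie-Weiss model they showed that a random field changes the universality class, since fluctuations of size $N^{-1/4}$ appear at times of order $N^{1/4}$ instead of $N^{1/2}$. The time scale, however, is still a power of $N$.

Beyond mean field, a random field is believed to have a far stronger effect, in the opposite direction. Villain \cite{Vil85} and Fisher \cite{Fis86} proposed the following description of the random field Ising model below its upper critical dimension.
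\begin{itemize}
\item {\em Zero temperature criticality}. The free energy involved in the critical fluctuations of a region grows as a positive power $\theta$ of its size.
\item {\em Activated scaling}. The relaxation time $\tau$ is not a power of the size. It is $\log\tau$ that grows as a power $\psi$, and in the simplest scenario $\psi=\theta$.
\end{itemize}
This description is supported by functional renormalization group computations \cite{BT15}, but to our knowledge activated scaling has not been proved for any random field model. Long range order has been established on $\mathbb Z^d$, $d\ge3$ \cite{BK88,DZ24}, for long range interactions in low dimension \cite{DHM24}, and on the hierarchical lattice \cite{OO24}. The dynamics has been controlled under decay of correlations or strong disorder \cite{EEGP23,Han26}, and in the ordered phase of the mean field model \cite{BBI09}. At criticality, slowing down is polynomial for homogeneous hierarchical spin models \cite{BB20}, and also for the Sherrington-Kirkpatrick spin glass \cite{OAI26}. Exponentially slow critical dynamics is known at first order transitions \cite{GL18}, where it is due to phase coexistence.

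In this paper we prove activated scaling, with $\psi=\theta$, for the random field Ising model on Dyson's hierarchical lattice \cite{Dys69}. This model has long served as a testing ground for the theory \cite{RB88,MG11,PR14}, and its smallest nontrivial block is the Curie-Weiss model of \cite{CDP12}. We cover every decay exponent $s\in(\frac13,\frac12)$, which is the whole range where a non mean field transition is expected. The branching number $b$ must be large, but it is fixed as the volume grows. The problem on $\mathbb Z^d$ remains open.

The mechanism is the following. One step of the hierarchy is a Curie-Weiss system whose $b$ ``spins'' are blocks. Its effective random field has size $b^{-1/2}$, and the coupling at the next step is weaker by a factor $b^{-s}$. To remain critical, the step must therefore produce a magnetization of order $\rho=b^{s-1/2}$. A critical Curie-Weiss system responds to the field $b^{-1/2}$ with a magnetization $b^{-1/6}$, which is too small precisely when $s>\frac13$. Every step must then be slightly supercritical, and a double well appears on every scale. The proof has four parts.
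\begin{itemize}
\item We show that averaging over the disorder makes the response of a block smooth, up to an error much smaller than $\rho^3$, although the response of a single sample is nearly a step function. This accuracy is needed to see the wells. The tool is an approximate integration by parts in the spirit of Stein \cite{Ste72}.
\item We find a class of block responses which reproduces itself under renormalization, and locate the critical point by a shooting argument, as in \cite{BS73}. The use of a large branching number to make each step mean field comes from \cite{DG93}.
\item We turn the wells into bottlenecks for the dynamics.
\item We prove a matching Poincar\'e inequality, by combining canonical paths \cite{JS89,BKMP05} with a multiscale argument which excludes deeper traps.
\end{itemize}

\section{The Hierarchical Random Field Model}

\subsection{Description of the Model}

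Fix an integer $b\ge2$ and $s\in(0,1)$. A {\em $k$-block}, or block of level $k$, is a set $\{ib^k,\dots,(i+1)b^k-1\}$ with $i\ge0$. Each $(k+1)$-block is the union of $b$ blocks of level $k$, its {\em children}. The blocks strictly containing $B$ are its {\em ancestors} $B_1\subset B_2\subset\cdots$. Let $N=b^n$ and $\Lambda_n=\{0,\dots,N-1\}$. For $\sigma\in\{-1,+1\}^{\Lambda_n}$ put $S_B=\sum_{j\in B}\sigma_j$ and
\[
H_n(\sigma)=-\frac12\sum_{k=1}^n J_k\sum_{k\text{-blocks }B\subset\Lambda_n}S_B^2-\sum_{j\in\Lambda_n}\eta_j\sigma_j,
\qquad J_k=b^{-k-(k-1)s}.
\]
The fields $(\eta_j)_{j\ge0}$ are i.i.d.\ with law $\mu$. The symbols $\PP$, $\E$ and $\|\cdot\|_p$ refer to them. We make the following assumption.
\begin{itemize}
\item[{\bf (F)}] $\mu$ has an even density, nonincreasing on $(0,\infty)$, whose limit at $0$ exceeds $\frac12$.
\end{itemize}
For instance, $\mu$ can be any centered Gaussian law with variance in $(0,2/\pi)$. Under {\bf (F)} the function $a(\beta)=\beta\int\cosh^{-2}(\beta\eta)\,\mu(d\eta)$ is continuous and strictly increasing, and it equals $1$ at a unique point $\beta_0$. This is the mean field critical point studied in \cite{CDP12}.

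Let $\Gb_n\propto e^{-\beta H_n}$ be the Gibbs measure, and let $\sigma^j$ be $\sigma$ with the spin at $j$ reversed. The Glauber dynamics flips $\sigma_j$ at rate $\exp\{-\frac\beta2[H_n(\sigma^j)-H_n(\sigma)]\}$. It is attractive and reversible, with Dirichlet form
\[
\cE(\varphi)=\frac12\sum_{\sigma,j}\sqrt{\Gb_n(\sigma)\Gb_n(\sigma^j)}\,[\varphi(\sigma^j)-\varphi(\sigma)]^2 .
\]
Its {\em relaxation time} is $\tau_n=\sup_\varphi \mathrm{Var}_{\Gb_n}(\varphi)/\cE(\varphi)$.

\subsection{The Critical Point}

Let $m_n(u)$ be the Gibbs mean of $S_{\Lambda_n}/N$ when a uniform field $u$ is added to the $\eta_j$. Define the spontaneous magnetization and the critical point by
\[
m_*(\beta)=\lim_{u\downarrow0}\liminf_{n\to\infty}\E\, m_n(u),\qquad \beta_c=\sup\{\beta: m_*(\beta)=0\}.
\]
The size of the fluctuations of the order parameter, and the corresponding energy scale, are
\[
q_n=\|m_n(0)\|_2,\qquad \Theta_n=\beta N^{1-s}q_n^2 .
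\]
Up to a constant factor, $\Theta_n$ is the energy of the top level interaction when the magnetization equals $q_n$. Its growth rate is the exponent $\theta$.

\begin{theorem}\label{T1}
Assume {\bf (F)}, and let $\frac13<s<\frac12$ and $\delta>0$. There is $b_0$ such that, for every $b\ge b_0$, we have $|\beta_c-\beta_0|\le\delta$ and $m_*(\beta_c)=0$. Moreover, at $\beta=\beta_c$,
\[
\left|\frac{\Theta_{n+1}}{b^s\,\Theta_n}-\frac\pi2\right|\le\delta\qquad\text{for all }n\ge0 .
\]
\end{theorem}

Thus at the critical point $q_n=N^{s-\frac12+O(1/\log b)}$ tends to zero, while $\Theta_n=N^{s+O(1/\log b)}$ diverges.

\subsection{Dynamics of Critical Fluctuations $(\beta=\beta_c)$}

The next theorem is our main result.

\begin{theorem}\label{T2}
Assume {\bf (F)}, and let $\frac13<s<\frac12$. For every sufficiently large $b$ there is $C$ such that, at $\beta=\beta_c$, almost surely for all large $n$,
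\[
(\log N)^{-C}\,\Theta_n\ \le\ \log\tau_n\ \le\ (\log N)^{C}\,\Theta_n .
\]
In particular $\tau_n\ge\exp(N^s)$ for all large $n$, and $\log\log\tau_n/\log\Theta_n\to1$.
\end{theorem}

The slow relaxation is also visible in a single spin. Let $m_n^+(t)$ be the mean of $\sigma_0(t)$, over both dynamics and disorder, when all spins start from $+1$.

\begin{theorem}\label{T3}
In the setting of Theorem \ref{T2} there is $c>0$ such that, for all large $t$,
\[
\liminf_{n\to\infty}m_n^+(t)\ge c\,(\log t)^{-\frac{1-2s}{2s}} .
\]
\end{theorem}

\begin{remark}
For $b=L^d$ and $s=\alpha/d$, the model is the hierarchical version of a ferromagnet on $\mathbb Z^d$ with couplings $|x-y|^{-d-\alpha}$, and our range is $2\alpha<d<3\alpha$. The choice $\alpha=2$, the usual substitute for a short range interaction, gives $d=5$. For the translation invariant chain, \cite{BT15} predicts $\psi<\theta$ when $s$ is close to $\frac13$. Theorem \ref{T2} shows that this does not happen on the hierarchical lattice once $b$ is large in terms of $s$. We make no claim for small $b$ or for $\beta<\beta_c$.
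\end{remark}

Theorem \ref{T1} is proved in Section \ref{statics}, and Theorems \ref{T2} and \ref{T3} in Section \ref{dynamics}.

\section{A smoothing lemma}\label{smoothing}

We first isolate the main technical tool. Let $I\subset[-2,2]$ be a finite union of nondegenerate intervals, $Q$ a continuous function, and $T>0$. Let $(\phi_i,g_i)_{i=1}^b$ be independent copies of a pair $(\phi,g)$, where $\phi$ is a random function in $\mathcal C^1[-2,2]$ and $g$ is a random variable. Denote by $\tilde m(t)$ the mean of the probability on $I$ with density proportional to
\begin{equation}\label{dens}
\exp\Big\{T\Big[tz+b^{-1/2}\sum_{i=1}^b\phi_i(z)\Big]-Q(z)\Big\},
\end{equation}
and put $W=b^{-1/2}\sum_i\phi_i'(0)$. The point of the next lemma is that its constant does not depend on $T$, $Q$ or $I$.

\begin{lemma}\label{smooth}
Let $K,p>1$ and $\delta_0\ge0$, and suppose that
\begin{itemize}
\item[(a1)] $L=1+\max|\phi'|$ satisfies $\|L\|_2\le K$, and $|g|\le K$, $\E g=0$;
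\item[(a2)] the events $\{\min\phi'\ge\frac12\}$ and $\{\max\phi'\le-\frac12\}$ have the same probability, which is at least $1/K$;
\item[(a3)] $|\E[g\phi(z)]-z|\le\delta_0$ for $z\in I$.
\end{itemize}
Let $\chi_0$ be smooth and bounded, with bounded derivatives. Then there is a polynomial $P$ of degree at most $4$, with coefficients bounded by $C=C(K,p,\chi_0)$, such that
\[
\big|\E[\tilde m(t)\chi_0(W)]-P(t)\big|\le C\big(\delta_0+b^{-\frac12+\frac1{2p}}+|t|^5\big),\qquad|t|\le4 .
\]
\end{lemma}

\begin{proof}
Put $h=b^{-1/2}$ and $G=h\sum_ig_i$. All moments of $G$ are bounded. Let $F(t)$ be $T^{-1}$ times the logarithm of the integral of \eqref{dens}, so that $F'=\tilde m$ is nondecreasing and bounded by $2$. A superscript $\circ$ means that the index $i=1$ is omitted from all sums, and $\langle\cdot\rangle_t$ is the mean under \eqref{dens} with this omission. Set
\[
\Delta(t,l)=\tilde m^\circ(t+lh)-\tilde m^\circ(t-lh).
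\]
Below, $\chi=\chi(G,W)$ is a smooth function which is bounded, as is each of its derivatives, by a polynomial in $G$.

\step{Step 1: anti-concentration.} Multiplying a density by an increasing function increases its mean. Hence $\phi_1'\ge l$ implies $\tilde m(t)\ge\tilde m^\circ(t+lh)$, and likewise with the inequalities reversed. In particular $|\tilde m(t)-\tilde m^\circ(t)|\le\Delta(t,L_1)$. Let $\xi_i$ be $+1$ and $-1$ on the two events in (a2), and $0$ otherwise. For every real $t$,
\[
K^{-1}\,\E\Delta(t,\tfrac12)\le\E[\xi_1\tilde m(t)]=b^{-1}\,\E\Big[\tilde m(t)\sum_i\xi_i\Big]\le2h .
\]
Summing gives $\E\Delta(t,l)\le Clh$ for $l\ge1$. Since $0\le\Delta\le4$, H\"older's inequality yields
\begin{equation}\label{anti}
\E[|\chi^\circ|\,\Delta(t,l)]\le Cl\,h^{1-1/p},\qquad l\ge1 .
\end{equation}

\step{Step 2: the effect of one summand.} Let $z,z'$ be independent under $\langle\cdot\rangle_t$. By Jensen's inequality and symmetry,
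\[
1\le\big\langle e^{Th(\phi_1-\langle\phi_1\rangle_t)}\big\rangle_t\le\big\langle\cosh\big(Th[\phi_1(z)-\phi_1(z')]\big)\big\rangle_t\le\big\langle\cosh\big(ThL_1[z-z']\big)\big\rangle_t .
\]
The logarithm of the last term is $T[F^\circ(t+L_1h)+F^\circ(t-L_1h)-2F^\circ(t)]$. Therefore
\begin{equation}\label{cavity}
0\le F(t)-F^\circ(t)-h\langle\phi_1\rangle_t\le L_1h\,\Delta(t,L_1).
\end{equation}

\step{Step 3: integration by parts.} Let $|t|\le4$ and $U=F(t)-F(0)$, so that $|U|\le8$ and $|U-U^\circ|\le4L_1h$. We have $\E[UG\chi]=h^{-1}\E[g_1U\chi]$, and we insert
\[
U\chi=U^\circ\chi^\circ+(U-U^\circ)\chi^\circ+U^\circ(\chi-\chi^\circ)+(U-U^\circ)(\chi-\chi^\circ).
\]
The first term contributes $0$ and the last one $O(h)$. By \eqref{cavity}, \eqref{anti} and (a3), the second contributes $\E[(\tilde m^\circ(t)-\tilde m^\circ(0))\chi^\circ]+O(\delta_0+h^{1-1/p})$. By Taylor's formula, the third contributes $\E[U^\circ(v_1\partial_G\chi^\circ+v_2\partial_W\chi^\circ)]+O(h)$, where $v_1=\E g^2$ and $v_2=\E[g\phi'(0)]$. By Step 1, removing the superscripts $\circ$ costs $O(h^{1-1/p})$.

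Put $\mathcal D\chi=G\chi-v_1\partial_G\chi-v_2\partial_W\chi$ and $A_\chi(t)=\E[\tilde m(t)\chi]$. Since $U=\int_0^t\tilde m$, we have proved
\[
A_\chi(t)=A_\chi(0)+\int_0^tA_{\mathcal D\chi}+O(\delta_0+h^{1-1/p}).
\]
Apply this to $\chi=\mathcal D^k\chi_0$ for $k=0,\dots,4$, and use that $A_{\mathcal D^k\chi_0}$ is bounded for $k\le5$. The lemma follows with $P(t)=\sum_{k\le4}A_{\mathcal D^k\chi_0}(0)\,t^k/k!$.
\end{proof}

\section{Proofs for the Critical Point}\label{statics}

\subsection{Preliminaries}

Fix $\beta_1<\beta_0<\beta_2$ within $\delta$ of $\beta_0$. Unless otherwise stated, $\beta\in[\beta_1,\beta_2]$. Asymptotic notation refers to a sequence $b\to\infty$ along which $n$ and $\beta$ may vary arbitrarily. A statement proved along every such sequence therefore holds for all large $b$, uniformly in $n$ and $\beta$. The positive constants $c,C$ do not depend on $b,n,\beta$.

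Choose $0<\gamma<\min(3s-1,\frac12-s)$ and $p\ge8$ with $p(3s-1-\gamma)\ge5$, and set
\[
\rho=b^{s-\frac12},\qquad\eps=b^{-\gamma}\rho^3=b^{-\frac12}\,b^{3s-1-\gamma}.
\]
Then $\eps=o(\rho^3)$, while $\rho^4$ and $b^{-\frac12+\frac1{2p}}$ are $o(\eps)$. Also $b\rho^4\ge b^{1/3}$.

Given a level $n$ and a {\em unit} $q>0$, put
\[
M(x)=q^{-1}m_n(b^{-ns}qx),\qquad f(x)=\int_0^xM,\qquad\Theta=\beta b^{n(1-s)}q^2 .
\]
With $z=S_{\Lambda_n}/(b^nq)$ we have $\Theta f(x)=\log\Gb_n(e^{\Theta xz})$. We call $x$ the field {\em in the units of level $n$}. Except in Proposition \ref{order} we take $q=q_n$, so that $\E M(0)^2=1$ and $\Theta=\Theta_n$. Note that $q_n>0$, because $m_n(0)$ is strictly increasing in each $\eta_j$.

The function $M$ is continuous and increasing, and the change $\eta\mapsto-\eta$ turns it into $-M(-x)$. A bar denotes expectation over the disorder, so $\bar M$ is odd. A hat denotes the average over the $b$ independent children of an $(n+1)$-block.

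Consider an $(n+1)$-block in the field $u$, measured in the units of level $n$. Writing its top level interaction as a Gaussian integral, we see that its Gibbs measure is a mixture of products of the Gibbs measures of the children in a common field $x$. The law of $x$ is
\begin{equation}\label{HS}
\nu_u(dx)\propto\exp\big\{\Theta b\,[\hat f(x)-\tfrac12(x-u)^2]\big\}\,dx .
\end{equation}
Let a subscript $+$ refer to level $n+1$, and put $r=q_{n+1}/q_n$. Since $\nu_u(\hat M)=\nu_u(x)-u$,
\begin{equation}\label{RG}
M_+(y)=\frac{\nu_u(x)-u}{r}\quad\text{with }u=b^{-s}ry,\qquad r=\|\nu_0(x)\|_2,\qquad\Theta_+=b^s\Big(\frac r\rho\Big)^2\Theta .
\end{equation}

\begin{definition}
Given constants $c_0,C_0,C_1$, a level is {\em regular} if the following hold.
\begin{itemize}
\item[(R1)] $\Theta\ge c_0$, and $|M(x)|\le Y+|x|/8$ for all $x$, where $Y$ is a function of the fields in the block with $\|Y\|_p\le C_0$.
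\item[(R2)] There are $a,\lambda\in[c_0,1/c_0]$ such that
\begin{align*}
|\bar M(x)-ax+\lambda x^3|&\le\eps+C_1|x|^5&&\text{for }|x|\le1,\\
\bar M(x)&\le ax-c_0x\min(x^2,1)+\eps&&\text{for }x\ge0.
\end{align*}
\item[(R3)] There is an odd function $g$ of the fields in the block such that $|g|\le C_0$ and $|\E[gM(x)]-1|\le\eps$ for $|x|\le4\rho$.
\end{itemize}
For a regular level we set $x_0=\sqrt{\max(a-1,0)/\lambda}$.
\end{definition}

The points $\pm x_0$ will be the positions of the wells. Condition (R3) supplies the variable needed in Lemma \ref{smooth}.

\begin{lemma}\label{start}
If $c_0$ is small enough and $C_0,C_1$ are large enough, then level $0$ is regular for large $b$, with $a=a(\beta)$.
\end{lemma}

\begin{proof}
Here $M(x)=q_0^{-1}\tanh(\beta(\eta+q_0x))$, so (R1) holds with $Y=1/q_0$. By {\bf (F)}, $\mu$ is a mixture of uniform laws on intervals $[-v,v]$. For such a law,
\[
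\bar M'(x)=\frac1{2v}\big[\tanh(\beta(q_0x+v))-\tanh(\beta(q_0x-v))\big].
\]
This function decreases on $(0,\infty)$ and has negative second derivative at $0$. Hence $\bar M$ is concave on $(0,\infty)$ and $\bar M'''(0)<0$, which gives (R2). Finally, $M(0)$ and $M''(0)$ are bounded, odd and linearly independent functions of $\eta$. Choose $g$ in their span with $\E[gM(0)]=1$ and $\E[gM''(0)]=0$. The even function $\E[gM(x)]$ is then $1+O(x^4)$, which gives (R3). All bounds are uniform on $[\beta_1,\beta_2]$.
\end{proof}

Let $\cN$ be a standard Gaussian variable and $\Phi(t)=\E\sgn(t+\cN)$, so that $\Phi'(0)=\sqrt{2/\pi}$. We fix $c_0$ so small that, in addition,
\begin{equation}\label{profile}
\Phi(\kappa y)\le\kappa\Phi'(0)y-2c_0y\min(y^2,1)\qquad\text{for }y\ge0,\ \kappa\in[\tfrac25,4].
\end{equation}
We then fix $C_0\ge4+2/\E|\tanh\cN|^3$. The constant $C_1$ is fixed in Step 4 below, in terms of $C_0$ and $p$.

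\subsection{The Renormalization Step}

\begin{proposition}\label{renorm}
Suppose that level $n$ is regular and $\rho/2\le x_0=o(1)$.
\begin{itemize}
\item[(i)] We have $r=(1+o(1))x_0$, level $n+1$ satisfies (R1), and $\bar M_+(t\rho/r)\to\Phi(t)$ for every $t$.
\item[(ii)] If $x_0\le3\rho$, then level $n+1$ is regular, with $a_+=\sqrt{2/\pi}\;r/\rho+o(1)$.
\end{itemize}
\end{proposition}

\begin{proof}
{\em Step 1: the drift.} Put
\[
Z=\sup_{|x|\le3C_0}|\hat M(x)-\bar M(x)|+|\hat Y-\E Y| .
\]
By the Marcinkiewicz-Zygmund inequality, each of the centered averages appearing here is $O(b^{-1/2})$ in $L^p$. By monotonicity, the supremum is at most $b^{-1/2}$ plus a maximum over $O(\sqrt b)$ deterministic points. Hence
\begin{equation}\label{Z}
\|Z\|_p\le Cb^{-\frac12+\frac1{2p}},\qquad\PP(Z>\eps)\le b^{-4}.
\end{equation}
The function $D(x)=\hat M(x)-x$ satisfies
\begin{align}
|D(x)-\lambda x(x_0^2-x^2)|&\le Z+\eps+C_1|x|^5,&&|x|\le1,\label{D1}\\
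\sgn(x)D(x)&\le Z+\eps-\lambda x_0^2|x|,&&|x|\ge2x_0.\label{D2}
\end{align}
The first bound follows from (R2). The second follows from the first for $|x|$ below a small constant, from the second line of (R2) up to $3C_0$, and from (R1) beyond $3C_0$. Together they give, for all $x$,
\[
xD(x)\le(Z+\eps)|x|-\lambda x_0^2x^2+8\lambda x_0^4 .
\]
Integration by parts in \eqref{HS} gives $\nu_u(x(D+u))=-1/(\Theta b)$, and hence a quadratic inequality for $\nu_u(x^2)^{1/2}$. Since $\eps=o(x_0^3)$ and $bx_0^4\to\infty$, it yields, for all $u$ and every realization,
\begin{equation}\label{second}
\nu_u(x^2)^{1/2}\le3x_0+\frac{Z+|u|}{\lambda x_0^2}.
\end{equation}

\step{Step 2: localization.} Let $w=K_0(\eps/x_0^3+x_0^2)=o(1)$, with $K_0$ a large constant, and $I=\{z:||z|-1|\le w\}$. Suppose $Z\le\eps$ and $|u|\le\eps$. By \eqref{D1} and \eqref{D2},
\[
D+u\ge cwx_0^3\ \text{ on }[\tfrac12x_0,(1-\tfrac w2)x_0],\qquad D+u\le-cwx_0^3\ \text{ on }[(1+\tfrac w2)x_0,\infty),
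\]
and the symmetric bounds hold on the negative half line. Moreover,
\begin{equation}\label{well}
\hat f(x)-\tfrac12x^2+ux=\tfrac\lambda4x^2(2x_0^2-x^2)+o(x_0^4),\qquad|x|\le2x_0 .
\end{equation}
Thus at each point outside $x_0I$ the density of $\nu_u$ is smaller, by a factor $\exp(-cbw^2x_0^4)$, than on some subinterval of $x_0I$ of length $wx_0/4$. In the tails it decays further at an exponential rate at least $1$. Since $bw^2x_0^4\ge b\eps^2$, which is a positive power of $b$, we get $\int_{x\notin x_0I}(1+|x|)\,d\nu_u\le b^{-2}$.

For $u=t/\sqrt b$, the law of $z=x/x_0$ conditioned on $I$ has the form \eqref{dens}, with
\[
T=\Theta\sqrt b\,x_0,\qquad\phi_i(z)=f_i(x_0z)/x_0,\qquad Q(z)=\tfrac12\Theta bx_0^2z^2,\qquad W=b^{-1/2}\sum_iM_i(0).
\]
Let $\tilde m(t)$ be its mean, which is defined for every realization. On $\{Z>\eps\}$ we use \eqref{Z}, \eqref{second} and the Cauchy-Schwarz inequality. We obtain, uniformly for bounded $t$,
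\begin{equation}\label{trunc}
\|\nu_{t/\sqrt b}(x)/x_0-\tilde m(t)\|_2\le C/b .
\end{equation}

\step{Step 3: proof of (i).} For $|x|\le2x_0$ we have $\|M(x)-M(0)\|_1=|\bar M(x)|\to0$. By (R1), the same convergence holds in $L^2$. Therefore
\[
R(z)=b^{-1/2}\sum_i\int_0^z[M_i(x_0v)-M_i(0)-\bar M(x_0v)]\,dv
\]
satisfies $\max_{|z|\le2}|R(z)|\to0$ in $L^2$. The exponent in \eqref{dens} equals $T[(t+W)z+R(z)]$ plus an even function of $z$. Now $T\to\infty$, and $W$ converges in law to $\cN$ by Lyapunov's theorem. Comparing $z$ with $-z$, we find
\begin{equation}\label{sign}
\tilde m(t)-\sgn(t+W)\to0\quad\text{in }L^2 .
\end{equation}
With \eqref{RG} and \eqref{trunc}, this gives $r=(1+o(1))x_0$ and $\bar M_+(t\rho/r)\to\Phi(t)$, as well as $\Theta_+\ge\Theta$. Since $b^{-s}/x_0^2\le4b^{1-3s}\to0$, the bound \eqref{second} gives (R1) for level $n+1$, with
\begin{equation}\label{Yplus}
Y_+=\frac1r\Big(3x_0+\frac Z{\lambda x_0^2}\Big),\qquad\|Y_+\|_p\le4 .
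\end{equation}

\step{Step 4: proof of (ii).} Now $w=O(b^{-\gamma})$, and $\kappa=r/\rho$ lies in $[\frac12-o(1),3+o(1)]$. We check the hypotheses of Lemma \ref{smooth}.

The function $V(z)=\E[g\phi(z)]$ is odd, and $|V'-1|\le\eps$ for $|z|\le1+w$ by (R3). So $g/V(1)$ satisfies (a3) with $\delta_0=3\eps w=o(\eps)$. Condition (a1) follows from (R1). The Paley-Zygmund inequality bounds $\PP(|M(0)|\ge\frac34)$ from below in terms of $C_0$. With symmetry and $\|M(\pm2x_0)-M(0)\|_1\to0$, this gives (a2). The constant $K$ depends only on $C_0$.

Apply the lemma to $\chi_0=1,\ \tanh,\ \tanh^3$. We get polynomials $P_{\chi_0}$ with
\[
|\E[\tilde m(t)\chi_0(W)]-P_{\chi_0}(t)|\le o(\eps)+C|t|^5,\qquad|t|\le4,
\]
where $C$ depends only on $C_0$ and $p$. By symmetry we may take $P_1$ odd and the other two even. By \eqref{sign}, the expectation converges to $\Phi_{\chi_0}(t)=\E[\sgn(t+\cN)\chi_0(\cN)]$. Any limit point of $P_{\chi_0}$ thus differs from $\Phi_{\chi_0}$ by $O(|t|^5)$. Hence the coefficients of $P_{\chi_0}$ converge to the Taylor coefficients of $\Phi_{\chi_0}$. Also, by \eqref{RG} and \eqref{trunc},
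\begin{equation}\label{Mplus}
\Big\|M_+(y)-\frac{x_0}r\,\tilde m(\kappa y)+b^{-s}y\Big\|_2\le C/b,\qquad|y|\le1 .
\end{equation}

Taking $\chi_0=1$ gives the first line of (R2), with $a_+=\kappa\Phi'(0)+o(1)$ and $\lambda_+=\kappa^3\Phi'(0)/6+o(1)$, as soon as $C_1$ is large in terms of $C_0$ and $p$. For $y$ below a small constant, the second line follows from the first, because $\lambda_+\ge2c_0-o(1)$ by \eqref{profile}. Between this constant and $30$ it follows from \eqref{profile} and (i), where the convergence is locally uniform by monotonicity. For $y\ge30$ it follows from $\bar M_+(y)\le4+y/8$.

Finally, we look for $g_+$ in the form $\alpha_1\tanh^3W+\alpha_2\tanh W$. We have
\[
\Phi_{\tanh^3}(0)=\E|\tanh\cN|^3,\qquad\Phi_{\tanh^3}''(0)=0,\qquad\Phi_{\tanh}''(0)=-\sqrt{2/\pi}.
\]
So we can choose $(\alpha_1,\alpha_2)\to(1/\E|\tanh\cN|^3,0)$ in such a way that
\[
\frac{x_0}r\big[\alpha_1P_{\tanh^3}(t)+\alpha_2P_{\tanh}(t)\big]=1+O(t^4).
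\]
Then $g_+$ is odd and $|g_+|\le C_0$. By \eqref{Mplus}, $\E[g_+M_+(y)]=1+o(\eps)+O(y^4)$. This proves (R3), since $\rho^4=o(\eps)$.
\end{proof}

\subsection{A Criterion for Order}

The next result is a renormalized version of Dyson's recursive argument. As in \cite{OO24}, the disorder is handled by concentration.

\begin{proposition}\label{order}
For every $K$ there is $C$ such that the following holds for all large $b$ and all $\beta>0$. Suppose that for some level $n$ and some unit $q$ we have $\Theta\ge1/K$ and $|M(x)|\le Y+|x|/8$, with $\|Y\|_4\le K$.
\begin{itemize}
\item[(i)] For all $k\ge0$ and all $u$, $\ \E|m_{n+k}(u)|\le C(q+b^{ns}|u|)$.
\item[(ii)] If in addition $\max_x[\bar f(x)-x^2/2]\ge1/K$, then $m_*(\beta)>0$.
\end{itemize}
\end{proposition}

\begin{proof}
We keep the units of level $n$ throughout. Let $M_k$ and $f_k$ refer to an $(n+k)$-block, and put $j_k=b^{-ks}$, so that $\sum_kj_k\le2$. At level $n+k+1$, the measure \eqref{HS} becomes
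\[
\nu_u(dx)\propto\exp\big\{\Theta b^{k+1}[\hat f_k(x)-(x-u)^2/(2j_k)]\big\}\,dx,\qquad M_{k+1}(u)=\nu_u(\hat M_k).
\]

\step{Step 1: growth.} Suppose $|M_k(x)|\le Y_k+\vartheta_k|x|$ with $j_k\vartheta_k<1$. Integration by parts gives
\begin{equation}\label{down}
\nu_u(x^2)^{1/2}\le\frac{|u|+j_k(\hat Y_k+\Theta^{-1/2})}{1-j_k\vartheta_k}.
\end{equation}
So the bound propagates, with
\[
\vartheta_{k+1}=\frac{\vartheta_k}{1-j_k\vartheta_k},\qquad Y_{k+1}=\frac{\hat Y_k+j_k\vartheta_k\Theta^{-1/2}}{1-j_k\vartheta_k}.
\]
From $1/\vartheta_{k+1}=1/\vartheta_k-j_k$ and $\vartheta_0=\frac18$ we get $\vartheta_k\le\frac16$ and $\prod_k(1-j_k\vartheta_k)^{-1}\le\frac43$. Hence $\|Y_k\|_4\le C$, which proves (i).

\step{Step 2: concentration.} Using Gaussian integrals at all $k$ levels, we write
\[
e^{\Theta b^kf_k(u)}=\frac{\mathcal Z(u)}{\mathcal Z(0)},\qquad\mathcal Z(u)=\mathsf E\exp\Big\{\Theta\sum_if^{(i)}(x_i)\Big\}.
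\]
Here $i$ runs over the $b^k$ blocks of level $n$, and under $\mathsf E$ the vector $(x_i)$ is Gaussian, with all means equal to $u$ and a nonrandom covariance. Let $\mathcal Z^{(i)}$ be obtained by replacing $f^{(i)}$ with $0$. By Jensen's inequality, $\log(\mathcal Z/\mathcal Z^{(i)})$ lies between the means of $\Theta f^{(i)}(x_i)$ under the two corresponding tilted measures.

Step 1 applies to both systems. Iterating \eqref{down} from the top down shows that, for bounded $u$, the root mean square of $x_i$ under either measure is bounded in $L^4(\PP)$. Since $|f(x)|\le Y|x|+x^2/16$, we get $\|\log(\mathcal Z/\mathcal Z^{(i)})\|_2\le C\Theta$. The Efron-Stein inequality $\mathrm{Var}(\log\mathcal Z)\le\sum_i\|\log(\mathcal Z/\mathcal Z^{(i)})\|_2^2$ now gives
\begin{equation}\label{ES}
\|f_k(u)-\bar f_k(u)\|_2\le Cb^{-k/2}\qquad\text{for bounded }u.
\end{equation}

\step{Step 3: proof of (ii).} We construct bounded numbers $\zeta_k,\ell_k>0$ such that
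\begin{equation}\label{gain}
\bar f_k(j_k\zeta_k)/j_k-\zeta_k^2/2\ge\ell_k^2/2 .
\end{equation}
For $k=0$ take $\ell_0^2=2/K$, and let $\zeta_0$ be a positive maximizer in the hypothesis. It is bounded by the growth assumption.

Assume \eqref{gain}. Let $\Gb$ be the Gibbs measure of an $(n+k+1)$-block $B$, and put
\[
z=\frac{S_B}{|B|q},\qquad\Theta'=\Theta b^{k+1}j_k,\qquad\Gamma=\frac{\hat f_k(j_k\zeta_k)}{j_k}-\frac{\zeta_k^2}2 .
\]
The top level interaction has weight $e^{\Theta'z^2/2}\ge e^{\Theta'(\zeta_kz-\zeta_k^2/2)}$, so it multiplies the partition function by at least $e^{\Theta'\Gamma}$. Thus $\Gb(e^{\Theta'(\Gamma-z^2/2)})\le1$, and so $\Gb((\Gamma-z^2/2)_+)\le1/\Theta'\le C\rho^{k+1}$. By \eqref{ES}, the standard deviation of $\Gamma$ is at most $C\rho^{k+1}$. Since $\ell|z|\ge\ell^2-(\ell^2-z^2)_+$, we obtain
\[
\ell_k\,\E\,\Gb(|z|)\ge\ell_k^2-C\rho^{k+1}.
\]
For $x\ge0$, Jensen's inequality gives $\max_\pm f_{k+1}(\pm x)\ge x\,\Gb(|z|)-(\log2)/(\Theta b^{k+1})$. Take $x=j_{k+1}\ell_k$, and use \eqref{ES} and the evenness of $\bar f_{k+1}$. This gives $\bar f_{k+1}(j_{k+1}\ell_k)/j_{k+1}\ge\ell_k^2-C\rho^{k+1}$. So \eqref{gain} holds for $k+1$, with $\zeta_{k+1}=\ell_k$ and $\ell_{k+1}^2=\ell_k^2-2C\rho^{k+1}$.

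For large $b$ we have $\ell_k^2\ge1/K$ for all $k$. By convexity and \eqref{gain}, $\bar M_k(j_k\zeta_k)\ge\zeta_k/2\ge c$. Since $j_k\zeta_k\to0$, we conclude that $m_*(\beta)>0$.
\end{proof}

\subsection{Identification of the Critical Point}

\paragraph{Proof of Theorem \ref{T1}.}
Let $d_n(x)=\bar M(x\rho)-x\rho$, computed at level $n$. This is a continuous function of $\beta$. At a regular level,
\begin{equation}\label{dn}
d_n(x)=x\rho\,(a-1-\lambda x^2\rho^2)+o(\rho^3),\qquad x=1,2.
\end{equation}
Call level $n$ {\em balanced} if $d_n(2)<0<d_n(1)$. A regular balanced level has $1-o(1)\le x_0/\rho\le2+o(1)$. By Lemma \ref{start} and Proposition \ref{renorm}, all levels up to and including the first unbalanced one are therefore regular. Define
\begin{align*}
\mathcal U_+&=\{\beta\in[\beta_1,\beta_2]:\text{ for some }n,\ d_n(2)>0\text{ and }d_k(1)>0\text{ for all }k\le n\},\\
\mathcal U_-&=\{\beta\in[\beta_1,\beta_2]:\text{ for some }n,\ d_n(1)<0\text{ and }d_k(2)<0\text{ for all }k\le n\}.
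\end{align*}
These sets are disjoint and relatively open. Since $a(\beta_1)<1<a(\beta_2)$, we have $\beta_1\in\mathcal U_-$ and $\beta_2\in\mathcal U_+$.

\step{Step 1: the first unbalanced level.} Suppose this level $n$ exists. If $d_n(2)\ge0$, we claim that $\beta\in\mathcal U_+$. Indeed, \eqref{dn} gives $d_n(1)>0$, which settles the case $d_n(2)>0$. If $d_n(2)=0$, then $x_0/\rho\to2$. So level $n+1$ is regular with $a_+\to2\sqrt{2/\pi}>1$, and both $d_{n+1}(1)$ and $d_{n+1}(2)$ are positive. In the same way, $d_n(1)\le0$ implies $\beta\in\mathcal U_-$, because $\sqrt{2/\pi}<1$. Consequently, outside $\mathcal U_+\cup\mathcal U_-$ all levels are regular and balanced.

\step{Step 2: the ordered side.} Let $\beta\in\mathcal U_+$. By Step 1 the first unbalanced level has $d_n(2)\ge0$, so $x_0\ge(2-o(1))\rho$. Passing to a subsequence, either $x_0\ge c$ or $x_0\to0$. In the first case $a\ge1+c$, and by (R2) Proposition \ref{order}(ii) applies at level $n$. In the second case, Proposition \ref{renorm}(i) and monotonicity give $\bar M_+(y)\ge\Phi(1.9y)-o(1)$ for $y\ge0$. As $1.9\,\Phi'(0)>1$, Proposition \ref{order}(ii) applies at level $n+1$. Hence, for large $b$, we have $m_*>0$ on $\mathcal U_+$.

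For $\beta\ge\beta_2$ take $n=0$ and $q=1$. If $\xi$ is an independent symmetric variable with $\PP(|\xi|\le v)=\tanh v$, then $\bar M(x)=\PP(|\eta+\xi/\beta|\le x)$ for $x\ge0$. By {\bf (F)} this is nondecreasing in $\beta$, and at $\beta_2$ its slope at the origin exceeds $1$. So Proposition \ref{order}(ii) applies with a single $K$, and $m_*>0$ on $[\beta_2,\infty)$.

\step{Step 3: conclusion.} Let $\beta'=\max([\beta_1,\beta_2]\setminus\mathcal U_+)$. By Step 2, $m_*>0$ on $(\beta',\infty)$. Since $\mathcal U_-$ is open and disjoint from $\mathcal U_+$, it does not contain $\beta'$. So at $\beta'$ all levels are regular and balanced. In particular $a_+=1+O(\rho^2)$ at each step, and Proposition \ref{renorm}(ii) gives, uniformly in $n$,
\begin{equation}\label{ratio}
q_{n+1}/q_n=(\sqrt{\pi/2}+o(1))\,\rho .
\end{equation}
Thus $q_n\to0$. Proposition \ref{order}(i) gives $m_*(\beta')\le Cq_n$ for every $n$, so $m_*(\beta')=0$ and $\beta'=\beta_c$. The estimate on $\Theta_{n+1}/\Theta_n$ follows from \eqref{RG} and \eqref{ratio}. \qed

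\section{Proofs for the Dynamics}\label{dynamics}

From now on $\beta=\beta_c$. All levels are regular, $x_0$ and $r$ are of order $\rho$, and $b^s\le\Theta_{k+1}/\Theta_k\le2b^s$. For a block $B$ of positive level, we write $Z_B$ and $Y_B$ for the variables in \eqref{Z} and \eqref{Yplus} built from its children. For a single site, $Y_B=1/q_0$.

\subsection{Bottlenecks}

Let $B\subset\Lambda_n$ be an $l$-block, $l\ge1$. Applying \eqref{HS} successively to its ancestors, we represent the marginal of $\Gb_n$ on $B$ as a mixture of Gibbs measures of $B$ alone in a uniform field $y$, measured in the units of level $l$. Let $X_B$ be the root mean square of $y$ in this mixture. We call $B$ {\em bistable} if $Z_B\le\eps$ and $X_B\le\frac12$.

\begin{lemma}\label{many}
For large $b$, every block of positive level is bistable with probability at least $\frac12$. For $1\le k<n$, some $(n-k)$-block is bistable with probability at least $1-Ck4^{-k}$.
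\end{lemma}

\begin{proof}
By \eqref{second}, \eqref{Yplus} and Minkowski's inequality, $X_B\le2\rho Y_{B_1}+Cb^{-s}\rho^{-1}X_{B_1}$. Since $b^{-s}/\rho\to0$ and $X_{\Lambda_n}=0$,
\[
X_B\le2\rho\sum_{i=1}^{n-l}4^{1-i}\,Y_{B_i}.
\]
Thus $\E X_B\le C\rho$, and the first claim follows from \eqref{Z}.

For the second, let $\mathcal Y_i$ be the average of $Y$ over the $b^{k-i}$ independent blocks of level $n-k+i$. Chebyshev's inequality gives $\PP(\mathcal Y_i>C_0(1+2^i))\le4^{-i}b^{i-k}\le4^{-k}$. If none of these $k$ events occurs, the average of $X_B$ over the $(n-k)$-blocks is at most $C\rho\le\frac18$. Then three quarters of these blocks have $X_B\le\frac12$. By Chebyshev's inequality again, at least half of them have $Z_B\le\eps$, except with probability $Cb^{-k}$.
\end{proof}

\begin{lemma}\label{neck}
Let $B$ be a bistable $l$-block, $z=S_B/(b^lq_{l-1})$ and $A_\pm=\{\pm z\ge x_0/2\}$, where $x_0$ refers to level $l-1$. For large $b$, both sets are nonempty and
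\[
\cE(\mathbf 1_{A_\pm})\le e^{-\Theta_l}\,\Gb_n(A_+)\,\Gb_n(A_-).
\]
\end{lemma}

\begin{proof}
Put $\Theta=\Theta_{l-1}$ and $\Theta^*=\Theta b\rho^4$. Then $\Theta^*\ge b^{3s-1}\Theta_l/2$, so $\Theta_l=o(\Theta^*)$. The variable $z$ takes $b^l+1=e^{o(\Theta^*)}$ values, with spacing $o(\rho)$.

Let $\omega(z)$ be the probability of the value $z$ under the product of the Gibbs measures of the children, multiplied by $e^{\Theta bz^2/2}$. In the field $u$, the law of $z$ is proportional to $\omega(z)e^{\Theta buz}$. With $V(x)=\hat f(x)-x^2/2$ we have the identity
\begin{equation}\label{conv}
e^{\Theta bV(x)}=\sum_z\omega(z)\,e^{-\Theta b(z-x)^2/2}.
\end{equation}
In particular $\omega(z)\le e^{\Theta bV(z)}$. Put $V_*=\lambda x_0^4/4$. By \eqref{D2} and \eqref{well}, $\max_x[V(x)+ux]\le V_*+o(\rho^4)$ for $|u|\le\eps$, and $V(\pm x_0)=V_*+o(\rho^4)$. Taking the largest term of \eqref{conv} at $x=\pm x_0$, we find values $z_\pm$ with
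\[
z_\pm=\pm x_0+o(\rho),\qquad\omega(z_\pm)=e^{\Theta bV_*+o(\Theta^*)}.
\]

If $|y|\le1$, then $|u|=b^{-s}r|y|\le\eps$, and each of $z_\pm$ has probability at least $e^{-o(\Theta^*)}$ in this field. Since $X_B\le\frac12$, such fields have weight at least $\frac34$ in the mixture. Hence $\Gb_n(A_\pm)\ge e^{-o(\Theta^*)}$.

Next, let $z$ be within one spacing of $\pm x_0/2$. Then $V(z)\le V_*-c\rho^4$ by \eqref{well}, and $uz\le\max(uz_+,uz_-)$ for every $u$. So $z$ has probability at most $e^{-c\Theta^*}$ in every field, and hence under $\Gb_n$. Finally, $\sqrt{\Gb_n(\sigma)\Gb_n(\sigma^j)}\le\frac12[\Gb_n(\sigma)+\Gb_n(\sigma^j)]$ gives $\cE(\mathbf 1_{A_\pm})\le Cb^le^{-c\Theta^*}$, and the lemma follows.
\end{proof}

In the rest of the paper $b$ is large and fixed, and constants may depend on it.

\paragraph{Proof of the lower bound in Theorem \ref{T2}.}
Take $k=\lceil\log_2n\rceil$. By Lemma \ref{many} and the Borel-Cantelli lemma, almost surely $\Lambda_n$ contains a bistable $(n-k)$-block for all large $n$. The test function $\mathbf 1_{A_+}$ then gives $\log\tau_n\ge\Theta_{n-k}\ge n^{-C}\Theta_n$. By \eqref{RG} and \eqref{ratio}, $\Theta_n\ge c(3/2)^nN^s$, so also $\tau_n\ge\exp(N^s)$ for large $n$. \qed

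\paragraph{Proof of Theorem \ref{T3}.}
Let $l$ be the first level with $\Theta_l\ge2\log t$, so that $\Theta_l\le C\log t$. Let $n\ge l$, and let $B$ be an $l$-block. Denote by $\mathsf E_\pm$ the expectation for the dynamics started from the two constant configurations. By the symmetries of the model,
\[
2m_n^+(t)=\E\big[\mathsf E_+S_B(t)-\mathsf E_-S_B(t)\big]/|B|.
\]
The expression in brackets is nonnegative by attractiveness.

Suppose $B$ is bistable. By reversibility, the generator maps $\Gb_n(\cdot|A_\pm)$ to a signed measure whose positive part has mass $\cE(\mathbf 1_{A_\pm})/\Gb_n(A_\pm)\le e^{-\Theta_l}$. So up to time $t$ these two laws move by at most $te^{-\Theta_l}\le e^{-\Theta_l/2}$ in total variation. By attractiveness, the expression in brackets is then at least $|B|(x_0q_{l-1}-4e^{-\Theta_l/2})$.

Since $\Theta_l\ge\Theta_0b^{ls}$, we have $x_0q_{l-1}\ge q_l/2\ge c\,\Theta_l^{-(1-2s)/(2s)}$. For large $t$ this dominates $4e^{-\Theta_l/2}$, and the theorem follows from Lemma \ref{many}. \qed

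\subsection{The Poincar\'e Inequality}

For a $k$-block $B\subset\Lambda_n$ put $z_B=S_B/(b^kq_k)$, and call
\[
\Theta_kz_B^2=\beta b^{-k(1+s)}S_B^2
\]
its {\em energy}. A configuration is {\em $h$-flat on $B$} if $B$ and all blocks contained in it have energy at most $h$. Let
\[
h=100\log N+64\max_{0\le k\le n}\ \max_{k\text{-blocks }B\subset\Lambda_n}\Theta_kY_B^2 .
\]
A single site has energy $\beta\le h$. Since $s>2/p$,
\[
\E h\le100\log N+64C_0^2\sum_{k\le n}\Theta_k\,b^{2(n-k)/p}\le C\Theta_n .
\]
Hence almost surely $h\le n^2\Theta_n$ for all large $n$. The upper bound in Theorem \ref{T2} is therefore a consequence of the following estimate.

\begin{proposition}
For every realization of the fields, $\tau_n\le e^{Cnh}$.
\end{proposition}

\begin{proof}
Let $\Gb^B$ be the conditional law of the spins in a $k$-block $B$, given the others. It is the Gibbs measure of $B$ alone, tilted by $\exp\{\Theta_k(e_Bz_B+\frac12vz_B^2)\}$, where $0\le v\le2/b$ and
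\begin{equation}\label{ext}
e_B=\sum_{i=1}^{n-k}b^{-(i-1)s}\;b^{-i}\sum_{k\text{-blocks }B'\subset B_i,\ B'\ne B}z_{B'} .
\end{equation}
Note that $\sum_ib^{-(i-1)s}\le\frac32$.

\step{Step 1: a tail estimate.} We claim that
\begin{equation}\label{tail}
\Gb^B(z_B=z)\le e^{-h/2}\qquad\text{if }\ \Theta_kz^2\ge h\ \text{ and }\ |e_B|\le2|z| .
\end{equation}
Indeed, $|z|\ge8Y_B$. By (R1) and Chernoff's bound, the value $z$ has probability at most $\exp\{-4\Theta_k(|z|-Y_B)^2\}$ before the tilt. By Jensen's inequality, the normalizing constant of the tilt is at least $\exp\{-\Theta_kY_B|e_B|\}$. Finally,
\[
-4(|z|-Y_B)^2+|e_B||z|+\tfrac12vz^2+Y_B|e_B|\le-\tfrac12z^2 .
\]

\step{Step 2: flatness is likely.} Let $\Omega_B$ be the set of configurations which are $16bh$-flat on $B$. We claim that
\begin{equation}\label{flat}
\Gb^B(\Omega_B)\ge\tfrac12\qquad\text{if }\ \Theta_ke_B^2\le4bh .
\end{equation}
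Outside $\Omega_B$ there is a level $l\le k$ such that, among the $l$-blocks in $B$, one with maximal $|z|$, say $B'$, has energy above $16bh$. The spins in $B\setminus B'$ contribute at most $\frac32|z_{B'}|$ to $|e_{B'}|$. The spins outside $B$ exert the same physical field on $B'$ as on $B$. After the change of units, their contribution $e'$ satisfies $\Theta_le'^2=b^{(l-k)(1+s)}\Theta_ke_B^2\le4bh$, so $|e'|\le\frac12|z_{B'}|$. Thus \eqref{tail} applies to $B'$. Summing over $B'$ and the values of $z_{B'}$ gives $\Gb^B(\Omega_B^c)\le2N(N+1)e^{-h/2}\le\frac12$.

\step{Step 3: canonical paths.} Let $\cE^B$ be the Dirichlet form associated with $\Gb^B$. Its mean over the spins outside $B$ is at most $\cE$. We claim that, whatever these spins are,
\begin{equation}\label{paths}
\sum_{\sigma,\sigma'\in\Omega_B}\Gb^B(\sigma)\Gb^B(\sigma')\,[\varphi(\sigma)-\varphi(\sigma')]^2\le e^{Cnh}\,\cE^B(\varphi).
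\end{equation}
Pass from $\sigma$ to $\sigma'$ by updating the sites of $B$ from left to right. Let $\xi_i$ be the configuration after $i$ updates, and let $\xi_i'$ be the one obtained with the roles of $\sigma$ and $\sigma'$ exchanged. Linear terms in the Hamiltonian cancel, and we find
\[
\log\frac{\Gb^B(\sigma)\Gb^B(\sigma')}{\Gb^B(\xi_i)\Gb^B(\xi_i')}=\beta\sum_{l=1}^nJ_l\,[S_{L_l}(\sigma)-S_{L_l}(\sigma')]\,[S_{R_l}(\sigma)-S_{R_l}(\sigma')].
\]
Here $L_l$ and $R_l$ are the updated and the not yet updated sites of $B$ in the $l$-block meeting both kinds of sites. If there is no such block, the term is zero.

Each of $L_l,R_l$ is a disjoint union of blocks contained in $B$, with at most $b$ blocks of each level below $l$. By flatness, each sum of spins above is at most $C(h\,b^{(l-1)(1+s)}/\beta)^{1/2}$ in absolute value. The right-hand side is therefore at most $Cnh$. Using this for $i-1$ and $i$, we get
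\[
\Gb^B(\sigma)\Gb^B(\sigma')\le e^{Cnh}\sqrt{\Gb^B(\xi_{i-1})\Gb^B(\xi_i)}\,\sqrt{\Gb^B(\xi_{i-1}')\Gb^B(\xi_i')}.
\]
Now bound $[\varphi(\sigma)-\varphi(\sigma')]^2$ by $N\sum_i[\varphi(\xi_i)-\varphi(\xi_{i-1})]^2$. The map $(\sigma,\sigma')\mapsto(\xi_i,\xi_i')$ is injective. When the $i$-th update flips a spin, $\xi_{i-1}$ and $\xi'_{i-1}$ are obtained from $\xi_i$ and $\xi_i'$ by flipping that spin, so the last square root sums to at most $1$ over $\xi_i'$. This proves \eqref{paths}.

\step{Step 4: conclusion.} Let $\Omega$ be the set of configurations which are $h$-flat on $\Lambda_n$. For $\sigma\notin\Omega$, let $k\ge1$ be the lowest level containing a block of energy above $h$, and let $B$ be the first $k$-block with maximal $|z_B|$. This partitions $\Omega^c$ into at most $N$ sets $\mathcal R_B$.

On $\mathcal R_B$ all children of $B$ have energy at most $h$, so $B$ has energy at most $bh$, and $\mathcal R_B\subset\Omega_B$. By \eqref{ext}, $|e_B|\le\frac32|z_B|$ on $\mathcal R_B$. So for every choice of the spins outside $B$ which is compatible with $\mathcal R_B$, the bounds \eqref{tail} and \eqref{flat} give
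\[
\Gb^B(\mathcal R_B)\le(N+1)e^{-h/2},\qquad\Gb^B(\Omega_B)\ge\tfrac12 .
\]
Integrate $\varphi(\sigma)^2\le2[\varphi(\sigma)-\varphi(\sigma')]^2+2\varphi(\sigma')^2$ over $\sigma\in\mathcal R_B$ and $\sigma'\in\Omega_B$ with respect to $\Gb^B$, use \eqref{paths}, and average over the spins outside $B$. This yields
\[
\Gb_n(\varphi^2\mathbf 1_{\mathcal R_B})\le4e^{Cnh}\cE(\varphi)+4(N+1)e^{-h/2}\,\Gb_n(\varphi^2).
\]
We also have $\Gb_n(\Omega)\ge\frac12$. Subtracting a constant, we may assume $\Gb_n(\varphi\mathbf 1_\Omega)=0$. Then \eqref{paths} with $B=\Lambda_n$ gives $\Gb_n(\varphi^2\mathbf 1_\Omega)\le e^{Cnh}\cE(\varphi)$. Summing these bounds, and using $4N(N+1)e^{-h/2}\le\frac12$, we obtain
\[
\mathrm{Var}_{\Gb_n}(\varphi)\le\Gb_n(\varphi^2)\le2(4N+1)\,e^{Cnh}\,\cE(\varphi).
\]
This proves the proposition, and completes the proof of Theorem \ref{T2}.
\end{proof}

\end{document}
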